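\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\Yb}{\overline{\mathbb Y}}
\newcommand{\VV}{\mathbb V}
\newcommand{\Vb}{\breve{\mathbb V}}
\newcommand{\N}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\kay}{\boldsymbol k}
\newcommand{\OK}{O_{\boldsymbol k}}
\newcommand{\xx}{\mathbf x}
\newcommand{\La}{\Lambda}
\newcommand{\mm}{\mathfrak m}
\newcommand{\red}{\mathrm{red}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
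\DeclareMathOperator{\Spf}{Spf}

\title[Special cycles in arbitrary signature]{Special cycles on unitary Rapoport--Zink spaces\\ of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kudla and Rapoport described the special cycles on the Rapoport--Zink space for $\mathrm{GU}(1,n-1)$ at an odd inert prime in terms of their fundamental matrix $T$. We extend their theorem to every signature $(r,n-r)$. For an arbitrary collection of special homomorphisms, we decide when the cycle is non-empty, give a closed formula for its dimension, and prove that it is connected whenever this dimension is positive. For nonsingular $T$ of size $n$, we give a necessary and sufficient condition for irreducibility, and we compute the lengths of all zero-dimensional cycles. In contrast to the case $r=1$, the cycles need not be equidimensional.
\end{abstract}

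\maketitle

\section{Introduction}

In \cite{KR}, Kudla and Rapoport attached to a collection $\xx$ of special homomorphisms a cycle $\ZZ(\xx)$ in the formal scheme that uniformizes the supersingular locus of a Shimura variety for $\mathrm{GU}(1,n-1)$ at an inert prime. From the matrix of inner products of $\xx$, their main theorem reads off the dimension of the cycle, whether it is irreducible, and its length when the dimension is zero. They conjectured that the cycle is connected and that its intersection multiplicity is the derivative of a representation density. Connectedness was proved by Vandenbergen \cite{Va}, who also treated collections of arbitrary size. The multiplicity formula was proved by Terstiege \cite{Te} for $n=3$ and by Li and Zhang \cite{LZ} in general. The support of the cycles at a ramified prime was studied by Shi \cite{Sh}. All of these results concern signature $(1,n-1)$, where the reduced locus is built from Deligne--Lusztig varieties indexed by the vertices of a building, cf.~\cite{VW}.

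The cycles themselves exist in every signature, both locally and globally \cite{KR2}. Such a description of the reduced locus, however, is available in very few cases \cite{GHN}. Its irreducible components were studied by Xiao and Zhu \cite{XZ} and, for signature $(2,n-2)$, by Fox, Howard and Imai \cite{FI,FHI}. We know of no description of the special cycles in general signature. The purpose of this paper is to answer the questions of dimension, connectedness, irreducibility and length in all signatures.

To state the results, we fix an odd prime $p$. Let $\kay=\Q_{p^2}$, with ring of integers $\OK$. Let $\FF=\overline{\FF}_p$ and $W=W(\FF)$, with Frobenius $\sigma$, and let $\varphi_0,\varphi_1$ be the embeddings of $\OK$ into $W$. We consider principally polarized $p$-divisible groups $X$ of height $2n$ with an action $\iota$ of $\OK$ on which the Rosati involution induces conjugation. Such a group has \emph{signature $(r,n-r)$} if the eigenspaces $\Lie_0X$ and $\Lie_1X$ for $\varphi_0$ and $\varphi_1$ have ranks $r$ and $n-r$. Let $1\le r\le n$, and fix a supersingular group $\X$ of this signature over $\FF$. Let $\N=\N(r,n-r)$ be the formal scheme over $W$ that classifies such groups together with a quasi-isogeny to $\X$ modulo $p$ which has height $0$ and respects the additional structure \cite{RZ}. It is formally smooth of relative dimension $r(n-r)$.

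Let $\YY$ and $\Yb$ be the groups of signature $(1,0)$ and $(0,1)$ over $\FF$, with canonical lifts $Y$ and $\bar Y$. The space of \emph{special homomorphisms}
$$\VV=\Hom_{\OK}(\Yb,\X)\otimes\Q$$
has dimension $n$ over $\kay$ and carries the hermitian form $h(x,y)=y^*\circ x$. For $\xx=[x_1,\dots,x_m]\in\VV^m$, the \emph{special cycle} $\ZZ(\xx)\subset\N$ is the locus where all the $x_i$ extend to homomorphisms $\bar Y\to X$. Its \emph{fundamental matrix} is $T=(h(x_i,x_j))$. (The cycles $\ZZ_{i,j}(\xx)$ of \cite{KR} take this form after a change of base point, which replaces $T$ by $p^{2i-j}T$.)

If $T$ is integral, we write $n_i$ for the number of its elementary divisors that are equal to $p^i$, and we put
$$s=n-n_0-r.$$
For $j=2,3$ we consider the condition
\begin{equation*}
\sum_{i\ge j,\ i\text{ even}}n_i\le1\qquad\text{and}\qquad\sum_{i\ge j,\ i\text{ odd}}n_i\le 1.\tag{$\star_j$}
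\end{equation*}

\begin{theo}\label{main}
Let $\xx\in\VV^m$, where $m$ is arbitrary and $T$ may be singular.

\noindent{\rm (i) (non-emptiness)} $\ZZ(\xx)$ is non-empty if and only if $T$ is integral and $s\ge0$. Assume this from now on.

\noindent{\rm (ii) (dimension)}
$$\dim\ZZ(\xx)_\red=\begin{cases}\ \frac12\,rs&\text{if $s$ is even,}\\[3pt]
\ \bigl\lfloor\frac12\bigl(rs-\min(r,n_1)\bigr)\bigr\rfloor&\text{if $s$ is odd.}\end{cases}$$

\noindent{\rm (iii) (connectedness)} If $s\ge1$, then $\ZZ(\xx)$ is connected.

\smallskip
\noindent In the remaining statements, $m=n$ and $T$ is nonsingular.

\noindent{\rm (iv) (irreducibility)} $\ZZ(\xx)_\red$ is irreducible if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $(\star_2)$;
\item[(b)] $(\star_3)$ and $s=1$;
\item[(c)] $(\star_3)$, $s$ is odd, $\min(r,s)=3$, and $r-3\le n_1\le r-2$.
\end{enumerate}

\noindent{\rm (v) (zero-dimensional case)} $\ZZ(\xx)_\red$ has dimension zero if and only if either $s=0$ or
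$$T\simeq\diag(1_{n-r-1},\,p1_{r-1},\,p^a,\,p^b),\qquad 1\le a<b,\quad a+b\text{ odd}.$$
In the first case, write the span of $\xx$ as $L_0\perp L'$ with $L_0$ unimodular of rank $n_0$. The points of $\ZZ(\xx)$ correspond to the lattices $\La\supset L'$ in $L'\otimes\Q$ with Gram matrix $p1_r$. The local ring at $\La$ is $W/p^{i+1}$, where $i$ is maximal with $L'\subset p^i\La$. In the second case, $\ZZ(\xx)$ has a single point, and the length of its local ring is
$$\begin{cases}
\ \frac12\sum_{l=0}^ap^l(a+b+1-2l)&\text{if $r=1$,}\\[4pt]
\ p^2\,\dfrac{p^a-1}{p-1}+(p+1)\Bigl\lfloor\dfrac a2\Bigr\rfloor+2-(-1)^a&\text{if $r=2$,}\\[9pt]
\ p^r\,\dfrac{p^a-1}{p-1}+r+1&\text{if $r\ge3$.}
\end{cases}$$
\end{theo}

For $r=1$ we recover the dimension formula and the irreducibility criterion of \cite[Theorem 1.1]{KR}, and the connectedness theorem of \cite{Va}. The length for $r=1$ is the formula of \cite{KR}, which we use and do not reprove. Several features appear only for $r\ge2$. The dimension is no longer determined by $T$ modulo $p$. There are new irreducible cycles, among them the exceptional family (c). The length in the second case of (v) does not depend on $b$.

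For $r=1$ the cycles are equidimensional. This part of the theorem of Kudla and Rapoport does not extend.

\begin{prop}\label{impure}
Let $s\ge2$ be even, let $r\ge2s-1$ be odd, and let $n=r+s$. If $T=\diag(p,\,p^21_{n-1})$, then $\ZZ(\xx)_\red$ has irreducible components of dimension $\frac12rs-i$ for each $i$ with $0\le i\le\frac12s$.
\end{prop}

We do not obtain a list of all irreducible components of a general cycle.

The paper is organized as follows. Section 2 attaches a stratification of $\N_\red$ to each vertex lattice. Section 3 proves (i) and (ii), and section 4 proves (iii). Section 5 contains the proofs of (iv) and of Proposition \ref{impure}. In section 6 we find equations for the zero-dimensional cycles, and in section 7 we compute their lengths.

Stratifications by relative position with respect to rational lattices go back to Chen and Viehmann \cite{CV} and to \cite{XZ}. We compute the dimensions of the strata by the usual argument of Deligne--Lusztig theory, based on Lang's theorem. A special cycle is in general not a union of our strata, and the upper bound for its dimension comes from the Kodaira--Spencer map. The proof of connectedness adapts the argument, familiar from Oort's work on stratifications, that a complete variety of positive dimension must leave any affine stratum. The computation of lengths uses results of Gross and of Zink, recalled in Proposition \ref{known}.

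\section{Structure of the moduli space $\N$}

\subsection{Lattices}
By \cite[\S2 and Lemma 3.9]{KR}, the $\varphi_0$-part of the covariant isocrystal of $\X$ is $\Vb=\VV\otimes_{\kay}W_\Q$. It carries the operator $\tau=1\otimes\sigma^2$. The form $h$ extends to $\Vb$, linearly in the first variable and $\sigma$-linearly in the second, and
\begin{equation}\label{sym}
h(\tau x,y)=h(y,x)^\sigma .
\end{equation}
For a $W$-lattice $B\subset\Vb$ put $B^\sharp=\{x\mid h(x,B)\subset W\}$, so that $B^{\sharp\sharp}=\tau B$. We identify lattices in $\VV$ with $\tau$-stable lattices in $\Vb$. The cycle $\ZZ(\xx)$ depends only on the $\OK$-span $L$ of $\xx$, and we also denote it by $\ZZ(L)$.

\begin{prop}[{\cite[Propositions 2.3 and 3.10]{KR}}]
Attach to a point of $\N(\FF)$ with Dieudonn\'e module $M_0\oplus M_1$ the lattice $B=VM_1$. This identifies $\N(\FF)$ with the set of lattices $B\subset\Vb$ such that
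$$pB^\sharp\subset B\subset B^\sharp,\qquad\dim B^\sharp/B=r.$$
One has $B^\sharp=M_0$, and $\ZZ(L)(\FF)$ is the subset defined by $L\subset B$.
\end{prop}

In \cite{KR} the last condition reads $L\subset FM_1=\tau B$, which is the same. The proofs there apply to any $r$ and to any algebraically closed extension of $\FF$. Throughout, we write
$$A=B^\sharp,\qquad U=B/pA,\qquad Q=A/B.$$
Thus $Q=\Lie_0X$, and $U\subset A/pA$ is the Hodge filtration. The Gram determinant of $B$ has valuation $r$, so $\ord\det\VV\equiv r\bmod 2$.

This description identifies the perfection of $\N_\red$ with a closed subspace of the Witt vector affine Grassmannian of $\Vb$ \cite[\S3.2]{Zh}, which is an increasing union of perfections of projective varieties \cite{BS}. We write $Z(L)$ for the perfection of $\ZZ(L)_\red$. In sections 2--5, except in the proof of Lemma \ref{KS}, varieties and algebraic groups are understood to be perfect.

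\begin{lem}\label{split}
If $\ZZ(L)$ is non-empty, then $L$ is integral and $s\ge0$. Conversely, suppose that these two conditions hold, and write $L=L_0\perp L'$ with $L_0$ unimodular of rank $n_0$. Then $\ZZ(L)$ is isomorphic to the cycle $\ZZ(L')$ in $\N(r,s)$.
\end{lem}

\begin{proof}
If $L\subset B$, then $L$ is integral, and $L_0$ splits off from both $B$ and $A$. Hence $r\le n-n_0$. For the converse, $L_0^\perp$ has dimension $r+s$ and a determinant of valuation $\equiv r$ modulo $2$. We may therefore take $\X=\Yb^{n_0}\times\X'$, with $L_0$ spanned by the inclusions $x_1,\dots,x_{n_0}$ of the first factors. The map $X'\mapsto\bar Y^{n_0}\times X'$ is the required isomorphism. Its inverse is given by the idempotent $\sum x_ix_i^*$, as in \cite[\S5]{KR}.
\end{proof}

From now on we assume that $L$ is integral and that $n_0=0$. Thus $h(L,L)\subset p\OK$ and $n=r+s$.

\subsection{Vertices}
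A \emph{vertex} is a lattice $\La\subset\VV$ with $p\La^\sharp\subset\La\subset\La^\sharp$. Its \emph{type} $t(\La)=\dim\La^\sharp/\La$ is congruent to $r$ modulo $2$. We use the following fact on Deligne--Lusztig varieties. Here and below, isotropic subspaces are totally isotropic.

\begin{prop}[{\cite{BR}, \cite[Proposition A.1.3]{LTXZZ}}]\label{DL}
Let $E$ be a nondegenerate hermitian space of dimension $t$ over $\FF_{p^2}$, with the form extended to $E\otimes\FF$ as above. If $0\le 2d<t$, the isotropic subspaces of dimension $d$ in $E\otimes\FF$ form an irreducible projective variety of dimension $d(t-2d)$.
\end{prop}

These subspaces have intersection zero, and they span $E\otimes\FF$ if $d\ge1$. Applying this to $\La^\sharp/\La$, we see that for $t(\La)\ge r$,
\begin{equation}\label{ZLa}
Z(\La)\text{ is irreducible of dimension }\tfrac12r\,(t(\La)-r),\qquad\bigcap_{B\in Z(\La)}B=\La .
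\end{equation}

A vertex defines an increasing chain of lattices
$$\La_{2k}=p^{-k}\La^\sharp,\qquad\La_{2k-1}=p^{-k}\La\qquad(k\in\Z),$$
with $p\La_k=\La_{k-2}$ and $\La_k^\sharp=\La_{-k-1}$. A vector in $\La_k\setminus\La_{k-1}$ is said to have \emph{weight} $k$. Put $\gr_k=\La_k/\La_{k-1}$, a vector space over $\FF$. The chain induces a filtration on every lattice $C$ and on every quotient of lattices, and $\gr_k(C/C')=\gr_kC/\gr_kC'$. The form $ph$ induces perfect pairings $\gr_k\times\gr_{-k}\to\FF$, for which
\begin{equation}\label{grdual}
\gr_k(C^\sharp)=(\gr_{-k}C)^\perp .
\end{equation}

Let $P=P_0\subset\mathrm{GL}(\Vb)$ be the stabilizer of the chain. For $c\ge1$, let $P_c$ be the normal subgroup of those $g$ with $(g-1)\La_k\subset\La_{k-c}$ for all $k$. The groups $P_c/P_N$ are connected, and they are unipotent for $c\ge1$. Define $\phi(g)$ by $h(\phi(g)x,gy)=h(x,y)$, so that $(gC)^\sharp=\phi(g)C^\sharp$. Then $\phi$ preserves each $P_c$ and induces a Frobenius endomorphism of $P_c/P_N$. The group $P^\phi$ is the stabilizer of $\La$ in $\mathrm U(\VV)$.

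Let $C_0\subset\dots\subset C_e$ be lattices with $pC_e\subset C_0$. There is a basis of $\Vb$ adapted to these lattices and to all the $\La_k$. Hence the $P$-orbit of $(C_i)$ is determined by the numbers $\dim\gr_kC_i$. Moreover, the stabilizer of $C_0$ and $C_e$ in $P_c$ induces on $C_e/C_0$ every automorphism $g$ for which $g-1$ lowers weights by at least $c$. The orbit of $(C_i)$ under this stabilizer therefore has dimension
\begin{equation}\label{orbit}
\sum_{i<j}\ \sum_{k-l\ge c}\dim\gr_k(C_i/C_{i-1})\cdot\dim\gr_l(C_j/C_{j-1}).
\end{equation}

\begin{lem}\label{lang}
Let $H=P_c$ with $c\ge0$, and let $\mathbf B$ be a finite tuple of lattices. The set
$$O_H(\mathbf B)=\{\,\mathbf B'\mid(\mathbf B',\mathbf B'^\sharp)\in H\cdot(\mathbf B,\mathbf B^\sharp)\,\}$$
is locally closed and equidimensional. Its dimension is that of the orbit of $\mathbf B$ under the stabilizer $H_{\mathbf B^\sharp}$. The group $H^\phi$ permutes its irreducible components transitively.
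\end{lem}

\begin{proof}
We work modulo $P_N$ for large $N$. For $g\in H$, the tuple $g\mathbf B$ lies in $O_H(\mathbf B)$ if and only if $g^{-1}\phi(g)$ lies in $\Sigma=H_{\mathbf B}H_{\mathbf B^\sharp}$. Each of the two stabilizers is open in a translate of a lattice in $\End(\Vb)$, hence is connected. So $\Sigma$ is irreducible and locally closed. The Lang map is a finite \'etale Galois covering, so the inverse image $\widetilde\Sigma$ of $\Sigma$ has pure dimension $\dim\Sigma$, and $H^\phi$ is transitive on its components. Finally, $O_H(\mathbf B)=\widetilde\Sigma/H_{\mathbf B}$, and $\dim\Sigma-\dim H_{\mathbf B}=\dim H_{\mathbf B^\sharp}/(H_{\mathbf B^\sharp}\cap H_{\mathbf B})$.
\end{proof}

\subsection{The strata}
The \emph{profile} of a point $B$ of $\N$ with respect to $\La$ is the pair of sequences
$$u_k=\dim\gr_{k-1}U,\qquad q_k=\dim\gr_kQ\qquad(k\in\Z).$$
Note the shift in the first sequence. For $w\in\Z$ we have
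\begin{equation}\label{depth}
\La_{-w-1}\subset B\iff A\subset\La_w\iff q_k=u_{k+1}=0\text{ for all }k>w.
\end{equation}

\begin{prop}\label{strata}
The profiles that occur are exactly the pairs of sequences of nonnegative integers such that
$$u_k=u_{-k},\quad q_k=q_{-k},\quad\sum_k u_k=s,\quad\sum_k q_k=r,\quad\sum_{k\ \rm odd}u_k+\sum_{k\ \rm even}q_k=t(\La).$$
The points with a given profile form a locally closed subset of pure dimension
$$\sum_{l<k}u_kq_l=\frac12\Bigl(rs-\sum_ku_kq_k\Bigr),$$
whose irreducible components are permuted transitively by $P^\phi$.
\end{prop}

We call these subsets the \emph{strata} attached to $\La$.

\begin{proof}
Put $b_k=\dim\gr_kB$ and $g_k=\dim\gr_k$; the latter depends only on the parity of $k$. By (\ref{grdual}),
$$q_k=g_k-b_k-b_{-k},\qquad u_k=b_{k-1}+b_{-k-1}-g_{k+1}.$$
This gives the symmetries. The last condition holds because an adapted basis of $A$ has $t(\La)$ members of even weight.

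Conversely, let such sequences be given. Rescale an adapted basis by powers of $p$ so that it falls into two groups, the first with $q_k$ vectors of weight $k$ and the second with $u_k$ vectors of weight $k-1$, for each $k$. Let $A_0$ be its span, and let $B_0$ be spanned by $pA_0$ and the second group. Passing to the dual basis turns weight $k$ into weight $-k-2$. By symmetry, $B_0^\sharp$ has an adapted basis with the same weights as that of $A_0$. So $A_0=g_0B_0^\sharp$ with $g_0\in P$. By Lang's theorem, $g_0=g^{-1}\phi(g)$ with $g\in P$. Then $(gB_0)^\sharp=gA_0$, so $gB_0$ is a point of $\N$ with the given profile.

The profile determines the $P$-orbit of the pair $(B,A)$. The stratum through $B$ is therefore $O_P(B)$, and the remaining assertions follow from Lemma \ref{lang} and from (\ref{orbit}) for $pA\subset B\subset A$.
\end{proof}

\section{The dimension of the cycles}

Every finitely generated integral submodule of a hermitian space over $\kay$ lies in a maximal integral lattice, and such a lattice has colength at most $1$ in its dual. Write $L=L_1\perp L_{\ge2}$, where $L_1$ has Gram matrix $p1_{n_1}$ and $h$ is divisible by $p^2$ on $L_{\ge2}$. We attach to $L$ two kinds of vertices.

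A vertex of the \emph{first kind} is $\La=pM^\sharp$, where $M\supset L$ is a maximal integral lattice for $p^{-1}h$. Its type is $n$ or $n-1$, hence equals $r+2\lfloor s/2\rfloor$.

A vertex of the \emph{second kind} is $\La=L_1\perp M$, where $M\supset p^{-1}L_{\ge2}$ is a maximal integral lattice for $h$ in $L_1^\perp$. Its type is the integer $t\in\{n_1,n_1+1\}$ with $t\equiv r\bmod2$.

In both cases
\begin{equation}\label{Lin}
L\subset\La_{-2}=p\La^\sharp\subset\La .
\end{equation}
For $\La$ of the first kind, $Z(L)$ thus contains $Z(\La)$, which is non-empty of dimension $r\lfloor s/2\rfloor$ by (\ref{ZLa}). Together with Lemma \ref{split}, this proves Theorem \ref{main}(i).

\begin{lem}\label{KS}
Let $\La$ be any vertex and $C\subset\ZZ(L)_\red$ an irreducible closed subvariety with function field $K$. Let $B$ be the lattice over $W(\bar K)$ attached to the geometric generic point of $C$. Then $\dim C$ is at most the dimension of the space of linear maps $U\to Q$ which preserve the filtrations and vanish on the image of $L$.
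\end{lem}

\begin{proof}
Choose a smooth affine open subset of $C$, and a $p$-adically complete, formally smooth lift $\widetilde R$ of its coordinate ring to $W$. Let $\mathcal A$ be the $\varphi_0$-part of the Dieudonn\'e crystal of the universal group, evaluated on $\widetilde R$, and let $\nabla$ be its connection. The quasi-isogeny to $\X$ identifies $\mathcal A[1/p]$ with $\Vb\otimes_W\widetilde R$, and the elements of $\Vb$ are horizontal.

Now localize at the prime ideal $(p)$, obtaining a discrete valuation ring $\mathcal O$ with residue field $K$. A lift $\mathcal O\to W(\bar K)$ of the inclusion $K\subset\bar K$ is faithfully flat and turns $\mathcal A$ into $A$. So $U$, $Q$ and their filtrations are defined over $K$, the filtrations being induced by the submodules $\mathcal A\cap(\La_k\otimes\mathcal O)$. These submodules are stable under $\nabla$, and $L\subset\mathcal A$ consists of horizontal sections.

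For a derivation $\partial$ of $K$ over $\FF$, the Kodaira--Spencer map
$$U\longrightarrow\mathcal A/p\mathcal A\overset{\nabla_\partial}{\longrightarrow}\mathcal A/p\mathcal A\longrightarrow Q$$
therefore preserves the filtrations and vanishes on the image of $L$. By Grothendieck--Messing theory \cite{Me}, $\Hom(U,Q)$ is the tangent space of $\N\otimes\FF$, and the map just written is the image of $\partial$ under the differential of the immersion $C\to\N\otimes\FF$. This differential is injective, and the derivations form a space of dimension $\dim C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We begin with the upper bound. Take $\La$ of the second kind. Let $C$ and $B$ be as in Lemma \ref{KS}, and let $(u,q)$ be the profile of $B$. The filtered maps $U\to Q$ form a space of dimension $\frac12(rs-\sum u_kq_k)$. This settles the case where $s$ is even.

Suppose that $s$ is odd. Then $u_0$ is odd, so $u_0\ge1$. Let $\kappa$ be the dimension of the subspace of $\gr_{-2}U$ spanned by $L_1$. Then $u_1=u_{-1}\ge\kappa$. Vanishing on $L_1$ imposes at least $\kappa\sum_{l\le-2}q_l$ independent conditions on filtered maps. Hence
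\begin{equation}\label{defect}
rs-2\dim C\ \ge\ u_0q_0+2u_1q_1+2\kappa\sum_{l\le-2}q_l\ \ge\ q_0+\kappa(r-q_0).
\end{equation}

To bound $\kappa$, let $E\subset\gr_0$ be the subspace spanned by $p^{-1}L_1$. It is nondegenerate of dimension $n_1$. Since $\gr_{-2}U=\gr_{-2}B/p\,\gr_0A$, the space $E\cap\gr_0A$ has dimension $n_1-\kappa$. Hence $E\cap\gr_0B$ has dimension at least $n_1-\kappa-q_0$. These two subspaces of $E$ are orthogonal by (\ref{grdual}), so their dimensions add up to at most $n_1$. That is,
$$q_0+2\kappa\ge n_1 .$$
If $q_0=r$, the right side of (\ref{defect}) equals $r$. Otherwise $r-q_0\ge2$, and it is at least $q_0+2\kappa\ge n_1$. In either case $2\dim C\le rs-\min(r,n_1)$.

We have seen that $\dim Z(L)\ge r\lfloor s/2\rfloor$. This is the asserted value if $s$ is even or $n_1\ge r-1$. In the remaining case, a vertex $\La$ of the second kind has type $t\le r-2$. Let $S^\circ$ be the stratum with profile
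\begin{equation}\label{top}
u_0=1,\qquad u_{\pm2}=\tfrac12(s-1),\qquad q_0=t,\qquad q_{\pm1}=\tfrac12(r-t),
\end{equation}
and all other entries zero. By (\ref{depth}) and (\ref{Lin}), $S^\circ\subset Z(\La_{-2})\subset Z(L)$. By Proposition \ref{strata}, $S^\circ$ is non-empty of dimension $\frac12(rs-t)=\lfloor\frac12(rs-n_1)\rfloor$.
\end{proof}

\section{Connectedness}

We prove Theorem \ref{main}(iii). Suppose that $s\ge1$, and fix a vertex $\La$ of the first kind. The subvariety $Z(\La)$ of $Z(L)$ is irreducible. By induction on the dimension of the $P$-orbit, it suffices to prove the following statement.

\begin{prop}
Let $B$ be a point of $Z(L)\setminus Z(\La)$. There is an irreducible subvariety of $Z(L)$ which contains $B$ and a point $B'$ with $\dim PB'<\dim PB$.
\end{prop}

\begin{proof}
Let $w$ be minimal with $\La_{-w-1}\subset B$. Then $w\ge1$, and $q_w+u_{w+1}>0$ by (\ref{depth}). Put $c=\max(1,w-1)$ and $H=P_c$. For $g\in H$, (\ref{Lin}) gives
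$$(g^{-1}-1)L\subset\La_{-2-c}\subset B,$$
so that $L\subset gB$. Thus $O_H(B)\subset Z(L)$. By Lemma \ref{lang} and (\ref{orbit}), $O_H(B)$ has pure dimension $\sum_{k-l>c}u_kq_l$.

This sum has a positive term. If $u_{w+1}>0$, take $k=w+1$ and any $l\le0$ with $q_l>0$. Otherwise $q_{-w}=q_w>0$, and we take $l=-w$. If $w\ge2$, any $k\ge0$ with $u_k>0$ will do, and there is one because $s\ge1$. If $w=1$, then
$$q_0+2u_1=t(\La)\ge r=q_0+2q_1,$$
so $u_1>0$ and we take $k=1$.

Let $C$ be the closure of an irreducible component of $O_H(B)$ through $B$. It is a complete subvariety of $Z(L)$ of positive dimension, contained in the closure of $HB$. Since $H$ acts through a connected unipotent group, $HB$ is affine. So $C$ contains a point $B'\notin HB$. Since $H$ is normal in $P$, all $H$-orbits in $PB$ have the same dimension and are therefore closed in $PB$. Hence $B'$ lies in the boundary of $PB$.
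\end{proof}

\section{Irreducibility}

In this section $L$ has rank $n$. Let $L=L_1\perp L_2\perp\cdots$ be a Jordan decomposition, where $L_i$ has Gram matrix $p^i1_{n_i}$. Condition $(\star_j)$ says that $L_{\ge j}=L_j\perp L_{j+1}\perp\cdots$ spans an anisotropic space. Such a space has dimension at most $2$ and contains a unique maximal integral lattice.

\subsection{Hermitian lattices}

\begin{lem}\label{two}
If $(\star_2)$ fails, there are at least two vertices of the first kind. If $(\star_3)$ fails, there are at least two of the second kind.
\end{lem}

\begin{proof}
Consider $E=L_{\ge j}$ with the form $p^{1-j}h$, for $j=2$ or $3$. This form is divisible by $p$ on $E$, and $E\otimes\Q$ is not anisotropic. It suffices to find two maximal integral lattices containing $E$. Let $M$ be one, with dual $M^*$. The hermitian space $M/pM^*$ is nondegenerate of dimension at least $2$. The image of $E$ in it is isotropic, hence orthogonal to some isotropic line $\ell$. The inverse image $M_1\supset E$ of $\ell^\perp$ is a vertex of type $2$ or $3$ for this form. Each isotropic line of $M_1^*/M_1$ yields a maximal integral lattice containing $M_1$.
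\end{proof}

\begin{lem}\label{aniso}
If $(\star_2)$ holds, then $Z(L)=Z(\La)$ for some vertex $\La$. If $(\star_3)$ holds, then $Z(L)=Z(\La_{-2})$ for a vertex $\La$ of the second kind.
\end{lem}

\begin{proof}
Assume $(\star_j)$ and write $L=L'\perp L_{\ge j}$, so that $p^{j-1}L'^\sharp\subset L'$. Let $V''$ be the span of $L_{\ge j}$, and $M$ its maximal integral lattice. For $B\in Z(L)$ put $B''=B\cap\breve V''$. Its dual in $\breve V''$ is the projection of $A$. Every element of $A$ has the form $x'+x''$ with $x'\in L'^\sharp$ and $x''\in\breve V''$, and both $p^{j-1}(x'+x'')$ and $p^{j-1}x'$ lie in $B$. Hence
$$p^{j-1}B''^\sharp\subset B''\subset B''^\sharp .$$

We claim that either $B''=M$, or $j=3$ and $B''=pM^\sharp$. This is clear if $\dim V''\le1$. If $\dim V''=2$, then $B''^\sharp/B''$ has odd length. Its elementary divisors are therefore $(1,p)$ or, when $j=3$, possibly $(p,p^2)$. After dividing $h$ by $p$ in the latter case, $B''$ is a point of $\N(1,1)$. All points of $\N(1,1)$ are $\tau$-stable \cite[Lemma 2.6]{KR}. So $B''$ is the maximal integral lattice for $h$ or for $p^{-1}h$, which is the claim.

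The lemma follows, with $\La=L_1\perp M$ for $j=2$ and $\La=L_1\perp p^{-1}L_2\perp M$ for $j=3$.
\end{proof}

\subsection{The cycles $Z(\La_{-2})$}
Fix a vertex $\La$ of type $t\le r-2$, and suppose that $s\ge1$. By (\ref{depth}), $Z(\La_{-2})$ is the union of the strata for which $q_k=u_{k+1}=0$ when $k\ge2$. Their profiles are given by the nonnegative solutions of
\begin{equation}\label{prof}
q_0=t-2u_1,\qquad q_1=\tfrac12(r-t)+u_1,\qquad u_0+2u_1+2u_2=s.
\end{equation}

The space $\gr_1$, of dimension $n-t$, carries the nondegenerate form induced by $p^2h$. For $B\in Z(\La_{-2})$, the subspace $\gr_1A$ has dimension $u_2+q_1=\frac12(n-t-u_0)$. It is isotropic because $pA\subset B$.

Let $D_j$ be the variety of isotropic subspaces $I\subset\gr_1$ of dimension $j$. For $I\in D_j$, let $M=M_I$ be the lattice for which $M^\sharp$ is the inverse image of $I$ in $\La_1$. Then
$$\La_{-2}\subset pM^\sharp\subset M\subset\La_{-1},\qquad\dim M^\sharp/M=t+2j .$$
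For $j=\frac12(r-t)$ the lattices $M_I$ are themselves points of $Z(\La_{-2})$. Since the corresponding $I$ span $\gr_1$, we obtain
\begin{equation}\label{hull}
\bigcap_{B\in Z(\La_{-2})}B=\La_{-2}.
\end{equation}
For general $j$, consider the projective variety
$$\widetilde Z_j=\{\,(I,B)\in D_j\times Z(\La_{-2})\mid\gr_1A\subset I\,\}.$$
The condition $\gr_1A\subset I$ is equivalent to $M_I\subset B$.

\begin{lem}\label{fibre}
Let $S\subset Z(\La_{-2})$ be the stratum with profile $(u,q)$, and put $i=j-u_2-q_1$. If the inverse image of $S$ in $\widetilde Z_j$ is non-empty, its dimension is
$$\dim S+i\,(u_0-2i-q_1).$$
\end{lem}

\begin{proof}
For a point of the inverse image, consider the chain $pM^\sharp\subset M\subset B\subset A$. In the weights $1,0,-1$, its three successive quotients have dimensions
$$(0,\,0,\,u_0-2i),\qquad(u_2,\,u_1,\,i),\qquad(q_1,\,q_0,\,q_1),$$
and no other weights occur. The inverse image is thus the single set $O_P(M,B)$. By Lemma \ref{lang} and (\ref{orbit}), its dimension is
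$$(u_0-2i)(i+q_1)+u_2r+u_1(q_0+q_1)+iq_1 .$$
Subtracting $\dim S=u_2r+u_1(q_0+q_1)+u_0q_1$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{impure}]
Here $L=\La_{-2}$ for a vertex of type $1$. By (\ref{prof}) there is one stratum $S_u$ for each even value $u$ of $u_0$ between $0$ and $s$. It has dimension $\frac12(rs-u)$, and $q_1=\frac12(r-1)\ge s-1$. For $u\ge2$ put $j=\frac12(n-1-u)+1$. The image of $\widetilde Z_j$ is closed and contains all $S_{u'}$ with $u'<u$. By Lemma \ref{fibre} with $i=1$, it contains no component of $S_u$, since $u-2-q_1<0$. The strata with $u'>u$ have smaller dimension than $S_u$. Hence, for every $u$, the closure of each component of $S_u$ is a component of $Z(L)$.
\end{proof}

For the rest of this subsection let $s=2d+1$ be odd. Put $j=\frac12(n-t-1)$, $D=D_j$ and $\widetilde Z=\widetilde Z_j$. In Lemma \ref{fibre} we then have $u_0=2i+1$, and the dimension given there becomes
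\begin{equation}\label{fibre2}
\dim S+i\,(1-q_1).
\end{equation}
Over the strata with $u_0=1$, the projection from $\widetilde Z$ is an isomorphism, since $I=\gr_1A$. This applies in particular to the stratum $S^\circ$ of (\ref{top}), whose dimension is that of $Z(\La_{-2})$.

\begin{lem}\label{irred}
If $t=r-2\ge1$, then $\widetilde Z$ is irreducible.
\end{lem}

\begin{proof}
Here $j=d+1$, the variety $D$ is irreducible of dimension $d+1$, and $\dim M^\sharp/M=n-1$. We have $\dim S^\circ=dr+1$.

We first show that $S^\circ$ is dense. Consider the Grassmann bundle over $D$ of $d$-dimensional subspaces $B/M\subset M^\sharp/M$. In it, $\widetilde Z$ is defined by the condition $h(B,B)\subset W$. By (\ref{sym}), the condition $h(M,B)\subset W$ means that $B/M$ maps to zero in the line $p^{-1}M/\tau^{-1}M^\sharp$. Locally this amounts to $d$ equations. Where they hold, $ph$ induces a form on $B/M$, whose vanishing amounts to $d^2$ more equations. So every component of $\widetilde Z$ has dimension at least
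$$(d+1)+d(r+d)-d-d^2=dr+1 .$$
On the other hand, $q_1=1+u_1$, so by (\ref{fibre2}) the part of $\widetilde Z$ over a stratum has dimension
$$\tfrac12(rs-u_0q_0-2u_1q_1)-iu_1=dr+1-u_1^2-i\,(t-u_1).$$
As $t-u_1\ge t/2>0$, this is less than $dr+1$ unless $u_1=i=0$, that is, unless the stratum is $S^\circ$. Hence $S^\circ$ is dense in $\widetilde Z$.

It remains to show that $S^\circ$ is irreducible; compare the fibrations in \cite{FI,FHI}. Let $D'\subset D$ be the dense open set of those $I$ which contain no nonzero $\tau$-stable subspace. It is stable under $P^\phi$, which is transitive on the components of $S^\circ$. So it suffices to show that the part of $S^\circ$ over $D'$ is non-empty and irreducible. This part is equidimensional, and it is enough to check that all its fibers are irreducible of dimension $d(r-1)$.

Let $I\in D'$. Both $I$ and $\tau I$ are hyperplanes in $I^\perp$. The spaces $I\cap\tau^{-1}I\cap\dots\cap\tau^{-k}I$ therefore drop in dimension by at most one at each step, and they drop until they are zero. It follows that there is a vector $e_0\in\La_1$ such that the images of $e_k=\tau^ke_0$, for $0\le k\le d$, form a basis of $I$. The first $d$ of them span $I\cap\tau^{-1}I$. For $B\in S^\circ$ over $I$ we have $B\cap\La_0=M$ and $\gr_1B=I\cap\tau^{-1}I$. Thus
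$$B=M+\sum_{l=0}^{d-1}W\,(e_l+\zeta_l+\eta_l),$$
for unique $\eta_l\in\La_{-1}/M$ and unique $\zeta_l$ in a fixed system of Teichm\"uller representatives of $\gr_0$. The elements $\eta_{lk}=ph(e_k,\eta_l)\bmod p$, for $0\le k\le d$, are coordinates for $\eta_l$. By (\ref{sym}), a lattice of this form satisfies $h(B,B)\subset W$ if and only if
$$\eta_{lk}+\eta_{k,l+1}^{1/p}=-ph(e_k+\zeta_k,\,e_l+\zeta_l)\bmod p\qquad(0\le k,l<d).$$
By descending induction on $k+l$, these equations determine the $\eta_{lk}$ with $k<d$ in terms of the $\zeta_l$ and the $\eta_{ld}$, which are unconstrained. The fiber is therefore an affine space of dimension $d(t+1)=d(r-1)$.
\end{proof}

\begin{prop}\label{except}
Let $s$ be odd and $t\le r-2$. Then $Z(\La_{-2})$ is irreducible if and only if either $s=1$, or $t=r-2$ and $\min(r,s)=3$.
\end{prop}

\begin{proof}
If $s=1$, the points of $Z(\La_{-2})$ are the lattices $M_I$ with $I\in D$, and Proposition \ref{DL} applies. Let $s\ge3$. If $t=0$, there are at least two strata, all of dimension $\frac12rs$, so the cycle is reducible.

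Suppose that there is a stratum with $u_0\ge3$ and $q_1\ge2$. By (\ref{fibre2}) it is not contained in the image of $\widetilde Z$. This image is closed and contains $S^\circ$, so the cycle is reducible. By (\ref{prof}), such a stratum exists if $t\le r-4$ (take $u_1=u_2=0$), and also if $t\ge2$ and $s\ge5$ (take $u_1=1$, $u_2=0$).

The cases left are those with $t=r-2$ and $\min(r,s)=3$. There every stratum has $u_0=1$ or $q_1=1$. By Lemma \ref{irred}, it suffices to show that a point $B$ with $q_1=1$ and $u_0=2i+1$ lies in the image of $\widetilde Z$.

Put $I_0=\gr_1A$. Its hyperplane $\gr_1B$ lies in $\tau^{-1}I_0$. Hence $(I_0+\tau^{-1}I_0)^\perp/I_0$ has dimension at least $2i$, and by (\ref{sym}) it inherits a $\sigma$-sesquilinear form. Every such form on a space of dimension $2i$ has an isotropic subspace of dimension $i$. Indeed, a nondegenerate form has an orthonormal basis by Lang's theorem, and the existence of such a subspace is a closed condition on the form. So $I_0$ is contained in a member of $D$, as required.
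\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
If $(\star_2)$ holds, $Z(L)$ is irreducible by Lemma \ref{aniso} and (\ref{ZLa}). Assume that $(\star_2)$ fails.

Suppose first that $s$ is even or that $n_1\ge r-1$. Then $\dim Z(L)=r\lfloor s/2\rfloor$. By Lemma \ref{two} and (\ref{ZLa}), two vertices of the first kind give two distinct subvarieties of this dimension, so $Z(L)$ is reducible. Condition (c) fails in this case. So does (b): if $s=1$ and $n_1\ge r-1$, the congruence $\ord\det T\equiv r\bmod2$ forces $(\star_2)$.

Suppose now that $s$ is odd and $n_1\le r-2$. For every vertex $\La$ of the second kind, $Z(\La_{-2})$ is closed in $Z(L)$ and has the same dimension. If $(\star_3)$ fails, Lemma \ref{two} and (\ref{hull}) give two distinct such subsets, and $Z(L)$ is reducible. If $(\star_3)$ holds, then $Z(L)=Z(\La_{-2})$ by Lemma \ref{aniso}, and we apply Proposition \ref{except}. The condition $t=r-2$ there is equivalent to $r-3\le n_1\le r-2$.
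\end{proof}

\section{Deformations of homomorphisms}

By Theorem \ref{main}(ii), the dimension is zero exactly when $s=0$, or $s=1$ and $n_1\ge r-1$. Since $\ord\det T\equiv r\bmod2$, these are the two cases listed in (v).

Let $\Pi$ be a uniformizer of $\End(\YY)$ which normalizes $\OK$ and satisfies $\Pi^2=p$. It defines $\OK$-linear isogenies $\YY\to\Yb$ and $\Yb\to\YY$. We write $\inc_i$ for the inclusion of the $i$th factor into a product. The source of $\inc_i\circ\Pi^v$ is $\YY$ or $\Yb$, whichever makes the map $\OK$-linear.

\begin{prop}\label{known}
{\rm (i) (Gross \cite{Gr})} For odd $v$, the isogeny $\Pi^v$ lifts to the canonical lifts exactly modulo $p^{(v+1)/2}$.

\noindent{\rm (ii) (\cite[Proposition 3.5]{KR})} In signature $(1,r)$, the cycle of a nonzero special homomorphism is locally defined by one equation, which is not divisible by $p$.

\noindent{\rm (iii) (Zink, \cite[Proposition 8.2]{KR})} In the deformation space $\Spf\FF[[t]]$ of $\Yb\times\YY$ in characteristic $p$, the locus where $\inc_i\circ\Pi^v$ lifts has length $1+p+\dots+p^v$.
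\end{prop}

In \cite{KR}, (iii) is proved for maps with source $\Yb$. The other case follows by conjugating the $\OK$-actions.

A $\tau$-stable point $B$ of $\N$ has an orthogonal basis with $r$ vectors of norm $p$ and $s$ vectors of norm $1$. As in \cite[Lemma 5.2]{KR}, this decomposes the corresponding polarized group as $\YY^r\times\Yb^s$. Up to units, the basis vectors become the maps $\inc_i\circ\Pi$ and $\inc_i$ respectively.

If $s=0$, every point satisfies $B^\sharp=p^{-1}B$ and is therefore $\tau$-stable. The formal scheme $\N$ is a disjoint union of copies of $\Spf W$, each with universal group $Y^r$. The first case of Theorem \ref{main}(v) now follows from Proposition \ref{known}(i).

We turn to the second case, with $r\ge2$. Write $\{a,b\}=\{\alpha,\beta\}$ with $\alpha$ odd and $\beta$ even, and put $(v_1,\dots,v_{r+1})=(1,\dots,1,\alpha,\beta)$. Condition $(\star_2)$ holds, so by Lemma \ref{aniso} the cycle has a single point, a vertex of type $r$. Its group is $\YY^r\times\Yb$, and we may take $x_i=\inc_i\circ\Pi^{v_i}$. Conjugating all $\OK$-actions, we obtain the group $\mathbf X=\Yb^r\times\YY$ of signature $(1,r)$, with the homomorphisms
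$$y_i=\inc_i\circ\Pi^{v_i}:\ \YY\longrightarrow\mathbf X .$$
Let $R$ be the deformation ring of $\mathbf X$, with maximal ideal $\mm$ and universal group $X$. Let $J_i\subset R$ define the locus where $y_i$ lifts, and put $J=\sum J_i$. We must compute the length of $R/J$.

We have $y_i=z_i\circ\Pi$, where $z_i=\inc_i\circ\Pi^{v_i-1}:\Yb\to\mathbf X$ is a special homomorphism in signature $(1,r)$. Let $f_i$ be an equation for the locus where $z_i$ lifts. For $i\le r$, let $t_i$ be an equation for the locus where $\inc_i$ lifts. We take $f_i=t_i$ when $v_i=1$. By Lemma \ref{split} the $t_i$ cut out $\Spf W$, so $R=W[[t_1,\dots,t_r]]$.

The group $\Gamma=\mu_{p+1}(\OK)^r$ acts through $\iota$ on the first $r$ factors of $\mathbf X$, preserving the polarization. Hence it acts on $R$, and all the ideals just introduced are stable. As $\Gamma$ has order prime to $p$, the ring $R$ is graded by the characters of $\Gamma$. We write these additively, with $\epsilon_i(\gamma)=\varphi_0(\gamma_i)$ for $i\le r$, and $\epsilon_{r+1}=0$.

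\begin{lem}\label{grading}
The elements $t_i$ and $f_i$ can be chosen homogeneous of degree $\epsilon_i$. The ideal $J_i$ is generated by elements $g_{i1},\dots,g_{ir}$, where $g_{ij}$ is homogeneous of degree $\epsilon_j-\epsilon_i$.
\end{lem}

\begin{proof}
By Grothendieck--Messing theory, the obstruction to lifting $y_i$ from $R/J_i$ to $R/\mm J_i$ is a linear map from the Hodge filtration of $\YY$ to $\Lie_1\mathbf X\otimes J_i/\mm J_i$. Its $r$ components span $J_i/\mm J_i$, since $J_i$ is the smallest ideal modulo which $y_i$ lifts. We have $\gamma\circ y_i=y_i\circ\iota(\gamma_i)$, where $\gamma_{r+1}=1$. So the obstruction is equivariant if $\Gamma$ acts on the Hodge filtration by $-\epsilon_i$. On the $j$th summand of $\Lie_1\mathbf X$ it acts by $-\epsilon_j$. The $j$th component therefore has degree $\epsilon_j-\epsilon_i$, and we lift it to a homogeneous element of $J_i$.

The same argument applies to $z_i$ and $\inc_i$. For these, $\Gamma$ acts by $\epsilon_i$ on the Hodge filtration of $\Yb$, and trivially on $\Lie_0\mathbf X$.
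\end{proof}

An element of degree $\sum c_i\epsilon_i$, with $0\le c_i\le p$, is the product of $\prod t_i^{c_i}$ and an element of
$$R^\Gamma=W[[t_1^{p+1},\dots,t_r^{p+1}]].$$
Let $\bar R=R/pR$, with maximal ideal $\bar\mm$.

\begin{lem}\label{frob}
In $\bar R$, the element $g_{ij}$ is a unit times $f_i^p\,t_j$.
\end{lem}

\begin{proof}
Let $z:\Yb\to\mathbf X$ be a nonzero $\OK$-linear homomorphism, with equation $f\in\bar\mm\setminus\{0\}$. Let $J_y\subset\bar R$ define the locus where $y=z\circ\Pi$ lifts. We may identify $\Yb^{(p)}$ with $\YY$ so that the Verschiebung of $\Yb$ becomes $\Pi$. Then $y=V\circ z^{(p)}$, and the Verschiebung $V:X^{(p)}\to X$ is defined over all of $\bar R$.

Pulling back along Frobenius, we see that $z^{(p)}$ lifts to $\bar R/(f^p)$, and that its obstruction to lifting to $\bar R/(f^{2p})$ is $f^p$ times a generator of $(\Lie_0X)^{(p)}$. Hence $y$ lifts to $\bar R/(f^p)$, with obstruction $f^p\theta$, where $\theta=(\theta_1,\dots,\theta_r)\in\Lie_1X$ is the image of that generator under $\Lie V$. Thus
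\begin{equation}\label{obs}
J_y+(f^{2p})=f^p\,(\theta_1,\dots,\theta_r)+(f^{2p}).
\end{equation}

With respect to bases of eigenvectors for $\Gamma$, the element $\theta_j$ has degree $\epsilon_j$, so $t_j$ divides it. The quotient is a unit. To check this we may set $t_l=0$ for $l\ne j$, which reduces us to $r=1$. There we take $z=\inc_1$ and $f=t_1$. Proposition \ref{known}(iii) gives $J_y=(t_1^{p+1})$. Since $p+1<2p$, (\ref{obs}) shows that $\theta_1$ has order $1$.

So the $\theta_j$ generate $\bar\mm$. As $f^p\in\bar\mm^2$, (\ref{obs}) and Nakayama's lemma give $J_y=f^p\bar\mm$. For $z=z_i$, the elements $g_{ij}/f_i^p$ therefore generate $\bar\mm$. The $j$th of them has degree $\epsilon_j$, hence is a multiple of $t_j$, and so is a unit multiple.
\end{proof}

\section{Computation of lengths}

Put $N_v=(p^v-1)/(p-1)$ and $N=N_a$. By Proposition \ref{known}(iii), the elements $f_r$ and $f_{r+1}$ have orders $N_\alpha$ and $N_\beta$ in $\bar R/(t_1,\dots,t_{r-1})$. Lemma \ref{frob} then gives
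\begin{equation}\label{modp}
J\bar R=\bar\mm\cdot(t_1^p,\dots,t_{r-1}^p,\,t_r^{pN}),\qquad\operatorname{length}\bar R/J\bar R=p^rN+r .
\end{equation}
Let $i\le r$. For $j\ne i$, the element $g_{ij}$ is divisible by $t_i^pt_j$, because of its degree. Proposition \ref{known}(i) therefore shows that
\begin{equation}\label{diag}
g_{ii}\equiv\text{unit}\cdot p^{(v_i+1)/2}\mod(t_1,\dots,t_r).
\end{equation}
If $v_i=1$, these facts and Lemma \ref{frob} give, in $R$,
\begin{equation}\label{one}
g_{ii}=\text{unit}\cdot p+\text{unit}\cdot t_i^{p+1},\qquad g_{ij}=\text{unit}\cdot t_i^pt_j\quad(j\ne i).
\end{equation}

\subsection{The case $r\ge3$}
For each $j$ there is an $i\ne j$ with $v_i=1$. So (\ref{one}) gives $pt_j\in J$ for all $j$, and then $p^2\in J$. By (\ref{modp}), it remains to show that $p\notin J$.

The ideal $J\cap R^\Gamma$ is generated by the elements
$$g_{ii},\qquad t_it_j^p\,g_{ij}\quad(i\ne j),\qquad t_j^p\,g_{r+1,j},$$
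where $i,j\le r$. Let $\mathfrak n$ be the maximal ideal of $R^\Gamma$. The class of an element of $\mathfrak n$ modulo $\mathfrak n^2$ is determined by its reductions modulo $p$ and modulo $(t_1,\dots,t_r)$. We have $f_{r+1}\in\mathfrak n$, and $f_r\in t_r\mathfrak n$ if $\alpha>1$. Hence Lemma \ref{frob} and (\ref{diag}) show that all the listed generators lie in $\mathfrak n^2$, except the $g_{ii}$ with $v_i=1$. The class of such a $g_{ii}$ is a combination of $p$ and $t_i^{p+1}$ with nonzero coefficients, and $p$ is not in the span of these classes. So $p\notin J$, and $R/J$ has length $p^rN+r+1$.

\subsection{The case $r=2$}
By (\ref{one}), the ring $S=R/(g_{11})$ is regular with parameters $t_1,t_2$, and $p$ is a unit times $t_1^{p+1}$ in $S$. Put
$$R'=R/J_1=S/(t_1^pt_2).$$
In $R'$ we have $pR'\cap t_2R'=0$. An element of $R'$ is thus determined by its images in $R'/pR'$ and $R'/t_2R'$.

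In $R'/pR'$ we have $t_1^{p+1}=0$. By homogeneity, $f_2$ and $f_3$ are then unit multiples of $t_2^{N_\alpha}$ and $t_2^{N_\beta}$, and Lemma \ref{frob} gives the images of all the $g_{ij}$.

The ring $R'/t_2R'$ is a discrete valuation ring with uniformizer $t_1$, over which $X$ splits off the factor $\bar Y$ given by $\inc_2$. In this ring $g_{21}$ and $g_{32}$ vanish, because of their degrees. So $g_{22}$ and $g_{31}$ define the loci where $y_2$ and $y_3$ lift. Their orders are
$$\mu=\tfrac12(p+1)(\alpha+1)\qquad\text{and}\qquad\nu=1+\tfrac12(p+1)\beta .$$
The first value comes from Proposition \ref{known}(i). The second is the length of the cycle in $\N(1,1)$ with fundamental matrix $\diag(p,p^\beta)$, given by \cite[Theorem 1.1(iv)]{KR}.

It follows that, for some units $\xi$ and $\xi'$,
$$JS=\bigl(\,t_1^pt_2,\ \ t_1t_2^{pN_\alpha},\ \ t_2^{pN_\alpha+1}+\xi t_1^\mu,\ \ t_2^{pN_\beta+1},\ \ t_1t_2^{pN_\beta}+\xi't_1^\nu\,\bigr).$$

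Suppose that $a=\alpha$ is odd. The first three generators produce $t_1^{\mu+1}$ and $t_2^{pN+2}$. Since $N_\beta>N$ and $\nu\ge\mu+1$, the last two generators are redundant. The monomial ideal $(t_1^pt_2,\,t_1t_2^{pN},\,t_2^{pN+2},\,t_1^{\mu+1})$ has colength $p^2N+\mu-p+3$. Modulo this ideal, the third generator is nonzero and is killed by $t_1$ and $t_2$. So $R/J$ has length
$$p^2N+\mu-p+2=p^2N+\tfrac12(p+1)(a-1)+3 .$$

Suppose that $a=\beta$ is even. The first and last generators produce $t_1^{\nu+p-1}$. Since $N_\alpha>N$ and $\mu\ge\nu+p$, the second and third generators are redundant. The monomial ideal $(t_1^pt_2,\,t_2^{pN+1},\,t_1^{\nu+p-1})$ has colength $p^2N+p+\nu-1$. Modulo this ideal, the last generator spans a module of length $p-1$. So $R/J$ has length
$$p^2N+\nu=p^2N+\tfrac12(p+1)a+1 .$$
This finishes the proof of Theorem \ref{main}.\qed

\end{document}
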